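\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=25mm, bottom=27mm, left=27mm, right=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\hZ{\widehat{\mathbb Z}}
\def\ep{\epsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Monochromatic monotone progressions in permutations of $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $2$-colorings of permutations of $\N$. We show that for any permutation and any $2$-coloring, some monochromatic three-term arithmetic progression occurs in increasing or in decreasing order. Hence $\N$ cannot be partitioned into two sets each of which can be permuted to avoid monotone three-term progressions. This answers a question of Davis, Entringer, Graham and Simmons from 1977, known as Erd\H{o}s Problem 197.
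\end{abstract}

\maketitle

\section{Introduction}
\subsection{Monotone progressions in permutations}
A sequence of distinct integers contains a \textbf{monotone $3$-term progression} if it has a subsequence $x,x+d,x+2d$, where $d$ may be positive or negative. A set $A\subset\N$ is \textbf{$3$-permutable} if its elements can be listed as a finite or infinite sequence $a_1,a_2,\ldots$ with no such progression. Every finite set is $3$-permutable. In 1977, Davis, Entringer, Graham and Simmons \cite{DEGS} showed that $\N$ is not $3$-permutable, but that it is the union of three $3$-permutable sets. They asked the following.

\begin{ques}\label{Q1}
Can $\N$ be partitioned into two $3$-permutable sets?
\end{ques}

In 1979, Erd\H{o}s and Graham \cite[p.~338]{EG} repeated the question, and it is Problem 197 in \cite{Bloom}. In 2011, LeSaulnier and Vijay \cite{LV} conjectured that the upper and lower densities of a $3$-permutable set are at most $1/2$ and $1/4$, which would give a negative answer. Recently, Geneson \cite{Geneson} refuted the first bound with a set of upper density at least $2/3$. The closest earlier result is due to Kasel \cite{Kasel}, who ruled out one particular partition, namely the one into alternate dyadic intervals.

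For other order types and for longer progressions, see \cite{ABJ,HS,Ho}.

\subsection{Affine patterns in $2$-colorings}
In 2024, Lian and Xiao proved a statement which holds for two colors and fails for three.

\begin{thm}\label{LX}
$($\cite{LX}$)$ Let $r\in\N$ and let $a\ne b$ be natural numbers. Every $2$-coloring of $\N$ has a monochromatic set $(B+aC)\cup(B+bC)$ with $|B|=r$ and $C$ infinite.
\end{thm}

Their key observation \cite[Lemma 3.2]{LX} is this. If a two-point affine pattern is never monochromatic, then an affine map exchanges the two colors. Composing two such maps gives a translation, so the coloring is periodic. They apply this to a limit of the coloring, and they treat the remaining case on the Kronecker factor. Owings's question on sumsets $B+B$, where again two colors succeed and three fail, was later answered by Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Owings}.

\subsection{Main results}
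We use the idea of Lian and Xiao to answer Question \ref{Q1} in the negative.

\begin{thm}\label{T1}
For any permutation $a_1,a_2,\ldots$ of $\N$ and any $2$-coloring of $\N$, the permutation contains a monochromatic monotone $3$-term progression.
\end{thm}

\begin{cor}\label{C1}
The least number of $3$-permutable sets into which $\N$ can be partitioned is three.
\end{cor}

The two problems are linked as follows. A fixed number $a$ precedes all but finitely many numbers in the permutation. So it is enough to find a large $y$ which precedes $2y-a$, with $a,y,2y-a$ of one color. The pair $\{y,2y-a\}=\{a+n,a+2n\}$ is a pattern from Theorem \ref{LX}, but we must now find it in the right order. If the order of $y$ and $2y-a$ could be read from their residues, then in a counterexample the map $y\mapsto 2y-a$ would exchange the colors on suitable residue classes, and periodicity would follow.

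Much of the proof is spent on obtaining this control of the order. We pass to a limit at one large scale and show that the position of a number in the permutation is a function on the Kronecker factor. We then show that there are only two possibilities. Either this function depends on residues alone over a long range, or one color is half of a Bohr set. We exclude both.

\subsection*{Structure of the paper.}
Section \ref{SP} contains the tools, including three lemmas on functions without monotone progressions. Theorem \ref{T1} is proved in Section \ref{SA}, and Corollary \ref{C1} in Section \ref{SC}.

\section{Preliminaries}\label{SP}
\subsection{Notation}
\begin{itemize}
\item $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. We write $|E|$ for Haar measure, normalized on compact groups, and $2E=\{2y:y\in E\}$.
\item Intervals are open and non-empty unless brackets indicate otherwise. Inclusions of measurable sets, and constancy of measurable functions, are understood up to null sets.
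\item An \textbf{atom} of a measurable function is a level set of positive measure.
\item $\hZ$ is the profinite completion of $\Z$. A \textbf{class} is a set $b+q\hZ$ with $q\in\N$. We also regard it as a residue class of integers.
\end{itemize}

\subsection{A Steinhaus-type lemma}
Translations act continuously on $L^1$. In particular, if $E,E'$ have finite positive measure, then $x\mapsto|E\cap(x-E')|$ is continuous and not identically zero. We refer to this as \textbf{Steinhaus's theorem}.

\begin{lemma}\label{L-four}
Let $\Gamma$ be $\hZ$ or $\R\times K\times\hZ$, where $K$ is a compact connected metrizable abelian group. Let $W\subset\Gamma$ have positive measure.
\begin{itemize}
\item[(1)] The set of $(w,h)$ with $w,w+h,w+2h,w+3h\in W$ has positive measure.
\item[(2)] Let $\tau:W\to\R$ be measurable without atoms. For a.e. $w\in W$, the set of $y\in W$ with $2y-w\in W$ and $\tau(y)<\tau(2y-w)$ has positive measure. The same holds with the inequality reversed.
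\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from the continuity of translations, by taking $h$ near $0$.

For (2), suppose that the set $W_0$ of exceptional $w$ has positive measure. By (1), it contains a positive measure set of progressions $w_0,w_1,w_2,w_3$. For almost all of them, $\tau(w_1)\ne\tau(w_2)$. So one of the triples $(w_0,w_1,w_2)$ and $(w_3,w_2,w_1)$ satisfies the required inequality. By Fubini's theorem, this contradicts the definition of $W_0$.
\end{proof}

\subsection{Chaotic functions}
Let $r$ be a real function on a subset $S$ of an abelian group. We say that $r$ is \textbf{chaotic at $(y,h)$} if $y-h,y,y+h$ do not all lie in $S$, or if
$$\sgn\big(r(y-h)-r(y)\big)=\sgn\big(r(y+h)-r(y)\big).$$
It is \textbf{chaotic} (resp. \textbf{a.e. chaotic}) if this holds for all (resp. almost all) $(y,h)$. The word comes from \cite{ABJ}, but we allow ties. Note that if $r(y)=r(y+h)$, then $r(y-h)$ must take the same value.

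For injective functions, the next lemma is due to Hirose and Saito \cite[Lemma 2.5]{HS}.

\begin{lemma}\label{L-parity}
A chaotic function $r:\Z\to\R$ is constant, or all its values on one parity class are smaller than all its values on the other.
\end{lemma}
\begin{proof}
Along any arithmetic progression, the signs of consecutive differences of $r$ alternate. So if $r$ is not constant, we may assume after a shift that every even number has a smaller value than its two neighbors.

Suppose that $r(x)\ge r(x+d)$ with $x$ even, $d$ odd and $|d|$ minimal. By reflection, assume $d\ge3$. Then $r(x+2d)\ge r(x+d)$. By minimality, $r(x+2)$ and $r(x+2d-2)$ are smaller than $r(x+d)$. So along $x,x+2,\ldots,x+2d$, the first step goes down and the last goes up. This is impossible, because the number of steps is odd.
\end{proof}

Applying the lemma repeatedly, we see that two residue classes modulo $32$ either carry the same constant value or carry strictly separated values. By compactness, there is $n_0\ge64$ such that every chaotic $r$ on $\{-n_0,\ldots,n_0\}$ satisfies
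\begin{equation}\label{disjoint}
\text{the open intervals between $r(j)$ and $r(j+32)$, $0\le j<32$, are pairwise disjoint.}
\end{equation}

For a measurable set $Q\subset\R$, put $N_Q=\{x:|Q\cap(2Q-x)|=0\}$. This set is closed and contains no density point of $Q$.

\begin{lemma}\label{L-line}
Let $r$ be measurable and a.e. chaotic on $S\subset\R$.
\begin{itemize}
\item[(1)] Almost every point of $S$ lies in an atom of $r$.
\item[(2)] If $Q$ is an atom, then $S\setminus Q\subset N_Q$.
\item[(3)] The function $r$ is constant on every interval contained in $S$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Remove all atoms from $S$, and suppose that what remains has positive measure. After rescaling around a density point, $\delta=|[-n_0,n_0]\setminus S|$ is as small as we like. Let $d(x,y)$ be the measure of the set of $z\in S\cap[0,1]$ with $r(z)$ strictly between $r(x)$ and $r(y)$. Put $d(x,y)=0$ if $x$ or $y$ is not in $S$. Since there are no atoms, $\iint_{[0,1]^2}d\ge(1-\delta)^3/3$.

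For $(x,t)\in[-1,2]\times[-1,1]$ outside a set of measure $O(\delta)$, the points $x+jt/32$ with $|j|\le n_0$ lie in $S$, and $r$ is chaotic on them. Then \eqref{disjoint} gives
$$\sum_{j=0}^{31}d\Big(x+\frac{jt}{32},\ x+\frac{jt}{32}+t\Big)\le1.$$
The integral of each summand over $[-1,2]\times[-1,1]$ is at least $\iint_{[0,1]^2}d$. Hence $32(1-\delta)^3/3\le6+O(\delta)$, which is false for small $\delta$.

(2) The set of $(x,y)$ with $x\in S\setminus Q$ and $y,2y-x\in Q$ is null. Apply Fubini's theorem.

(3) Let $I\subset S$ be an interval. By (1) and (2), some subinterval of $I$ lies in an atom $Q$. If $(u,v)\subset Q$, then $N_Q$ misses $(2u-v,2v-u)$, so $I\cap(2u-v,2v-u)\subset Q$. Iterating gives $I\subset Q$.
\end{proof}

\begin{lemma}\label{L-half}
Let $K$ be a compact connected metrizable abelian group, and let $\gamma:\R\to K$ be a continuous homomorphism with dense image. Let $r$ be measurable on $S\subset K$, where $|S|\ge1/2$. Suppose that $t\mapsto r(\kappa+\gamma(t))$ is a.e. chaotic for a.e. $\kappa$. If $r$ is not constant, then there are $p>0$, $\phi\in\T$ and a character $\theta:K\to\T$ with $\theta(\gamma(t))=t/p$ such that
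$$S=\{\kappa:\theta(\kappa)+\phi\in(0,1/2)\}.$$
Moreover, on a.e. line $\kappa+\gamma(\R)$, the function $r$ is constant on each of the intervals forming $S$, and it takes different values on consecutive intervals.
\end{lemma}
\begin{proof}
The flow by $\gamma$ is ergodic. We identify a typical line with $\R$. A \textbf{run} is a maximal interval $J$ such that $R=S\cap J$ has positive measure and lies in one atom $Q$ of $r$ on this line. By Lemma \ref{L-line}, a.e. point of $S$ lies in a run. Since $r$ is not constant on $K$, the ergodic theorem shows that all runs are bounded.

Let $J=(x_-,x_+)$ be a run. Let $[x_-+g,x_+-g']$ be the smallest closed interval containing almost all of $R$, and call $C=(x_-+g/2,x_+-g'/2)$ the \textbf{cell} of $J$. Two distinct runs can overlap only where $S$ is null, so their cells are disjoint.

By maximality and Lemma \ref{L-line}(2), both $x_\pm$ lie in $N_Q$. Regard $J$ as a circle and let $T$ be its doubling map, so that $Ty$ is $2y-x_-$ or $2y-x_+$. Then $R$ and $T^{-1}R$ are disjoint subsets of $C$ of equal measure. Thus $|R|\le|C|/2$.

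The set $S$ has density at least $1/2$ on the line. If cells with strict inequality, or points in no cell, occurred with positive probability, they would occur with positive density, and $S$ would have density below $1/2$. So on a.e. line the cells cover $\R$, and every cell satisfies
$$1_R\circ T=1-1_R\quad\text{on }C.$$

Normalize $J=(0,1)$ and assume by symmetry that $g\ge g'$. Since $T^2$ is ergodic, $g>0$. Consider a longest arc of the circle on which $1_R$ is constant. It is not contained in $C$, since otherwise its image under $T$ would be a longer one. So it is the arc $(-g',g)$. Now $(g/2,g)\subset C\setminus R$, so $(g,2g)\subset R$, and so $(2g,4g)$ misses $R$. The last arc has length $2g\ge g+g'$, so it equals $(-g',g)$. Hence $g=g'=1/3$, and $R$ is the middle third of $J$.

Since the cells cover the line, each outer third of a run is shared with the neighboring run. So $S$ consists of intervals of one length $p/2$, separated by gaps of length $p/2$. Consecutive intervals carry different values, by the maximality of runs. By ergodicity, $p$ does not depend on the line. The position of a point within its period is then a measurable eigenfunction of the flow, so it is a character plus a constant.
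\end{proof}

\subsection{Loeb measure and the Kronecker factor}\label{SLoeb}
We work in an ultrapower ${}^*\R$ with respect to a non-principal ultrafilter on $\N$; see \cite{DGL}. We write $\st$ for the standard part, and $x\approx y$ if $x-y$ is infinitesimal. Fix an infinite $N\in{}^*\N$ and put
$$\Omega=\{x\in{}^*\Z:x/N\text{ is finite}\},\qquad s(x)=\st(x/N).$$
Giving each point mass $1/N$ induces a translation invariant $\sigma$-finite measure on $\Omega$, the Loeb measure \cite{Loeb}. We say that a function has bounded support if $s$ is bounded on its support. We use two standard facts. A bounded measurable function with bounded support agrees a.e. with the standard part of a bounded internal function $u$, and its integral is $\st(N^{-1}\sum u)$. Fubini's theorem holds for the Loeb measure on $\Omega\times\Omega$ \cite{Keisler}.

Let $\mathcal W=\Q+{}^*\Z+\{\beta:N\beta\text{ is finite}\}$, which is a $\Q$-subspace of ${}^*\R$. Given a countable $\Q$-subspace $V\ne\{0\}$ of ${}^*\R$ with $V\cap\mathcal W=\{0\}$, put
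$$K=\operatorname{Hom}(V,\T),\qquad G_0=\R\times K,\qquad G=G_0\times\hZ.$$
The group $K$ is compact, connected and metrizable, and doubling is an automorphism of it. An embedding of $V$ in $\R$ yields a homomorphism $\gamma:\R\to K$ with dense image. Define $\pi:\Omega\to G$ by $\pi(x)=(s(x),\kappa(x),\xi(x))$, where $\kappa(x)(\beta)=\st(\beta x\bmod1)$ and $\xi(x)$ records the residues of $x$. We also write $s$ for the real coordinate on $G_0$ and $G$.

For $\beta\notin\mathcal W$, the function $\st e(\beta x)$ has mean zero on every class within every bounded range of $s$. By Weyl's criterion, $\pi$ is a measure preserving homomorphism. We write $\bar u=\E(u|\pi)$ and view it as a function on $G$. For each $x\in\Omega$, the map $y\mapsto2y-x$ is a measure preserving bijection of $\Omega$ onto a coset of $2\Omega$, and likewise in $G$. Hence the conditional expectation of $u(2y-x)$ is $\bar u(2y-\pi x)$.

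The following lemma is a form of the classical fact that the Kronecker factor controls three-term progressions \cite{Roth,F77}.

\begin{lemma}\label{L-Kron}
Given countably many bounded measurable functions on $\Omega$ with bounded supports, we can choose $V$ so that any three of them satisfy
$$\iint_{\Omega^2}u_1(x)u_2(x+h)u_3(x+2h)=\iint_{G^2}\bar u_1(w)\bar u_2(w+h)\bar u_3(w+2h).$$
\end{lemma}
\begin{proof}
By Bessel's inequality, only countably many cosets of $\mathcal W$ contain some $\beta$ for which $\st e(\beta x)$ correlates with one of the given functions. Choose $V$ so that $V+\mathcal W$ contains these cosets.

If $\beta\in V+\mathcal W$, then $\st e(\beta x)$ is a function of $\pi(x)$. Otherwise, it is orthogonal to every bounded function of $\pi(x)$ with bounded support. So $u_k-\bar u_k\circ\pi$ is orthogonal to $\st e(\beta x)$ for every $\beta\in{}^*\R$.

For bounded internal functions with bounded supports, Parseval's identity gives
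$$\Big|N^{-2}\sum_{x,h}u_1(x)u_2(x+h)u_3(x+2h)\Big|\ll\min_k\sup_\beta\Big|N^{-1}\sum_xu_k(x)e(\beta x)\Big|.$$
So we may replace each $u_k$ by $\bar u_k\circ\pi$ in turn.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{SA}
Throughout this section we assume that Theorem \ref{T1} fails. Let $A_1,A_2$ be the color classes, and write $x\prec y$ if $x$ is listed before $y$. We keep these symbols for the extensions to ${}^*\N$. For a color $i$, put $i'=3-i$. The coloring is \textbf{equidistributed} if $A_1$ has relative natural density $1/2$ in every class.

We first note that
\begin{equation}\label{both}
\text{every class contains infinitely many standard elements of each color.}
\end{equation}
This is the argument of \cite[Fact 3]{DEGS}. Suppose that an infinite progression is monochromatic. Let $x$ be its $\prec$-first element, and let $y$ be the $\prec$-first among its elements larger than $x$. Then $x\prec y\prec2y-x$, a contradiction.

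\subsection{The rank function}
Fix an infinite $N$, to be specified in Subsection \ref{Send}. For positive $x\in\Omega$, define its \textbf{rank} by
$$\varrho(x)=\st\Big(\frac1N\sum_{y\prec x}e^{-y/N}\Big)\in[0,1].$$
If $\varrho(x)<\varrho(y)$, then $x\prec y$. So no monochromatic progression has strictly monotone ranks. The set on which the normalized sum lies in an interval of length $\ep$ has total weight at most $\ep+1/N$, so $\varrho$ has no atoms. Every standard number has finitely many predecessors, and therefore has rank $0$.

Apply Lemma \ref{L-Kron} to the indicators of the sets $A_i\cap\{\varrho\in I\}\cap\{0<s<M\}$, where $I$ is a rational interval and $M\in\N$. Let $f_i=\E(1_{A_i}|\pi)$ and $S_i=\{f_i>0\}\subset G$. Then $f_1+f_2=1$ where $s>0$.

\begin{lemma}\label{L-rank}
There is a Borel function $\rho_i:S_i\to[0,1]$ without atoms such that $\varrho(x)=\rho_i(\pi x)$ for a.e. $x\in A_i$. For every $h\in G$, it is chaotic at $(w,h)$ for a.e. $w$.
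\end{lemma}
\begin{proof}
For $w\in S_i$, let $\nu_w$ be the conditional distribution of $\varrho$ on $A_i$ given $\pi=w$. By Lemma \ref{L-Kron}, for a.e. progression $w,w+h,w+2h$ in $S_i$, the measure $\nu_w\times\nu_{w+h}\times\nu_{w+2h}$ gives no mass to strictly monotone triples. Since $\varrho$ has no atoms, $\nu_w\times\nu_{w'}$ gives no mass to the diagonal for a.e. $(w,w')$.

Suppose that for some $t$, the set $W$ of $w$ for which $\nu_w$ charges both $[0,t)$ and $(t,1]$ has positive measure. Take a typical progression $w_0,w_1,w_2,w_3$ in $W$, using Lemma \ref{L-four}(1). Sample ranks $r_1,r_2<t$ at $w_1,w_2$ and ranks $r_0,r_3>t$ at $w_0,w_3$. Almost surely $r_1\ne r_2$. So $(r_1,r_2,r_3)$ or $(r_0,r_1,r_2)$ is strictly monotone, a contradiction.

Thus $\nu_w$ is a point mass, at $\rho_i(w)$ say. The function $\rho_i$ has no atoms, and it is strictly monotone on only a null set of progressions.

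Suppose that the last assertion fails for some $h$. Changing the signs of $h$ and $\rho_i$ if necessary, there is $t$ such that
$$W=\{w:\rho_i(w-h)<t<\rho_i(w)\le\rho_i(w+h)\}$$
has positive measure. By Lemma \ref{L-four}(2), a positive measure set of pairs $(w,y)$ satisfies $w,y,2y-w\in W$ and $\rho_i(y)<\rho_i(2y-w)$. For these pairs, $\rho_i$ is strictly increasing on the progression $w-h,\ y,\ 2y-w+h$. This is a contradiction.
\end{proof}

Let $F$ be $f_i$ or $1_{S_i}$. A pair $(w,r)\in G\times[0,1]$ is \textbf{$F$-admissible} if $F(y)+F(2y-w)\le1$ for a.e. $y$ such that $y,2y-w\in S_i$ and $\rho_i(y)$ lies strictly between $r$ and $\rho_i(2y-w)$. There are two sources of such pairs.
\begin{itemize}
\item For \emph{every} $x\in A_i\cap\Omega$, the pair $(\pi x,\varrho(x))$ is $f_i$-admissible. Indeed, over the set in question we have $1_{A_i}(y)+1_{A_i}(2y-x)\le1$ a.e., and we take conditional expectations.
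\item For a.e. $w\in S_i$, the pair $(w,\rho_i(w))$ is $1_{S_i}$-admissible, by Lemma \ref{L-rank}.
\end{itemize}
The next lemma transfers admissibility to a single fiber $G_0\times\{\xi\}$. It also deals with ties.

\begin{lemma}\label{L-fiber}
For a.e. $\xi\in\hZ$, the following holds for both colors $i$ and both choices of $F$. Let $(w,\xi,r)\in G_0\times\hZ\times[0,1]$ be a limit of $F$-admissible pairs. Then
$$F(y,\xi)+F(2y-w,\xi)\le1$$
for a.e. $y\in G_0$ satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $\rho_i(y,\xi)$ lies strictly between $r$ and $\rho_i(2y-w,\xi)$;
\item[(b)] $y$ and $2y-w$ lie in one atom of $\rho_i(\cdot,\xi)$, and its value is not $r$.
\end{itemize}
\end{lemma}
\begin{proof}
It is enough to work with $F$ cut off to $0<s<M$, for each $M\in\N$. Let $(w_n,\xi_n,r_n)$ be admissible and converge to $(w,\xi,r)$. For integrable $u,u':G_0\to[0,1]$, put
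$$\Delta_w(u,u')=\int_{G_0}\max\{u(y)+u'(2y-w)-1,\,0\}\,dy.$$
This is continuous in $w$, and $1$-Lipschitz in each of $u,u'$ for the $L^1$ norm.

(a) For a rational interval $I$, let $F_I=F\cdot1_{\{\rho_i\in I\}}$. By martingale convergence, for a.e. $\xi$ and all such $I$, the mean of $\|F_I(\cdot,\zeta)-F_I(\cdot,\xi)\|_1$ over $\zeta\in\xi+k!\hZ$ tends to $0$ as $k\to\infty$.

If the conclusion fails, there are rational intervals $I,I'$ such that the closure of $I$ lies strictly between $r$ and $I'$, and $\Delta_w(F_I(\cdot,\xi),F_{I'}(\cdot,\xi))>0$. Take $k$ large and then $n$ large. The mean of $\Delta_{w_n}(F_I(\cdot,\zeta),F_{I'}(\cdot,2\zeta-\xi_n))$ over $\zeta\in\xi+k!\hZ$ is then positive. This contradicts admissibility.

(b) Let $\psi$ belong to a countable dense subset of $L^1(G_0)$, and let $\ep>0$ be rational with $\|\psi\|_1>2\ep$. Let $X_{\psi,\ep}$ be the set of $\zeta$ for which there is $t$ such that
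$$u_\zeta=F(\cdot,\zeta)\,1_{\{\rho_i(\cdot,\zeta)=t\}}\quad\text{satisfies}\quad\|u_\zeta-\psi\|_1<\ep.$$
Different values of $t$ give disjoint supports, so $t=\tau(\zeta)$ is unique. Hence $X_{\psi,\ep}$ and $\tau$ are Borel. The function $\tau$ has no atoms, because $\rho_i$ has none. We discard the $\xi$ which are exceptional in Lemma \ref{L-four}(2) for one of the sets $\{\zeta\in X_{\psi,\ep}:\tau(\zeta)\in I\}$, where $I$ is a rational interval.

Suppose that the conclusion fails for an atom $Q$ with value $t$, say $t>r$. Let $u=F(\cdot,\xi)1_Q$ and $c=\Delta_w(u,u)>0$. Choose $\ep<c/10$ and $\psi$ with $\|u-\psi\|_1<\ep$, and choose a rational interval $I\ni t$ with $\inf I>r$. A positive measure set of $\zeta$ satisfies
$$\zeta,\ 2\zeta-\xi\in X_{\psi,\ep},\qquad\inf I<\tau(\zeta)<\tau(2\zeta-\xi).$$
By the continuity of translations, the same holds with $\xi_n$ in place of $\xi$ when $n$ is large. For these $\zeta$ we have $\Delta_{w_n}(u_\zeta,u_{2\zeta-\xi_n})\ge c-4\ep-o(1)>0$. Again this contradicts admissibility.
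\end{proof}

We call $\xi$ \textbf{generic} if Lemma \ref{L-fiber} holds at $\xi$ and, for both colors:
\begin{itemize}
\item $\rho_i(\cdot,\xi)$ is a.e. positive and a.e. chaotic on $G_0$;
\item for a.e. $\kappa\in K$, the function $(s,t)\mapsto\rho_i(s,\kappa+\gamma(t),\xi)$ is a.e. chaotic on $\R^2$, and also on a.e. line parallel to an axis.
\end{itemize}
By Lemma \ref{L-rank} and Fubini's theorem, a.e. $\xi$ is generic.

When a generic $\xi$ is fixed, we omit it from the notation and put $\alpha_i(s)=\int_Kf_i(s,\kappa)\,d\kappa$. Thus $\alpha_1+\alpha_2=1$ on $(0,\infty)$. An interval $J\subset(0,\infty)$ is \textbf{$i$-simple} if $\rho_i$ is constant on $S_i\cap(J\times K)$. It is \textbf{$i$-heavy} if $\alpha_i>1/2$ a.e. on $J$.

By \eqref{both}, there are standard elements of $A_i$ whose residues converge to $\xi$. They have rank $0$. So compactness and Lemma \ref{L-fiber}(b) give a point $o_i\in\{0\}\times K$ such that, for every $i$-simple $J$,
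\begin{equation}\label{origin}
f_i(y)+f_i(2y-o_i)\le1\quad\text{for a.e. $y\in G_0$ with }s(y),2s(y)\in J.
\end{equation}

\subsection{Classification of the fibers}
For $B,B'\subset S_i$, we write $B<B'$ if $\rho_i(y)<\rho_i(y')$ for a.e. $(y,y')\in B\times B'$.

\begin{lemma}\label{L-class}
Every generic $\xi$ satisfies one of the following.
\begin{itemize}
\item[(I)] For every $C>1$, some interval $(u,Cu)$ is both $1$-simple and $2$-simple.
\item[(II)] We have $\alpha_1=\alpha_2=1/2$ a.e., and there are a color $i$, a non-zero $\beta\in V$ and $\lambda,\phi\in\R$ with the following properties. Put $\Psi(s,\kappa)=\kappa(\beta)+\lambda s+\phi\in\T$ and
$$B_j=\{y:s(y)>0,\ \Psi(y)\in(j/4,\,j/4+1/8)\},\qquad j\in\Z/4\Z.$$
Then $f_i=1$ on each $B_j$, and $B_0\cup B_2<B_1\cup B_3$. For each $j$, either $\rho_i$ is constant on $B_j\cup B_{j+2}$, or $B_j<B_{j+2}$, or $B_{j+2}<B_j$.
\end{itemize}
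\end{lemma}
\begin{proof}
Let $H_i$ be the set of $s$ such that $\alpha_i(s)\ge1/2$ and $\rho_i(s,\cdot)$ is constant, with value $r_i(s)$. By Lemma \ref{L-half}, $H_i\supset\{\alpha_i>1/2\}$.

If $E,E'\subset K$ have measure at least $1/2$, then $|E'\cap(2E-\kappa)|>0$ for a.e. $\kappa$. Otherwise $2E$ would have measure $1/2$ and be invariant under a positive measure set of translations, which is impossible in a connected group. Since $\rho_i$ is a.e. chaotic, it follows that $r_i$ is a.e. chaotic on $H_i$. It also follows that
\begin{equation}\label{absorb}
\text{if $H$ is an atom of $r_i$ with value $r$, then $\rho_i=r$ on $S_i\cap((\R\setminus N_H)\times K)$.}
\end{equation}
By Lemma \ref{L-line}(3), every $i$-heavy interval is $i$-simple.

Let $J$ be a maximal $i$-simple interval on which $\alpha_i$ is not null. Let $Q\subset G_0$ be the corresponding atom of $\rho_i$, and let $\alpha_Q(s)=\int_Kf_i1_Q\,d\kappa$. Then $\alpha_Q=\alpha_i$ on $J$. For a.e. $w\in S_i\setminus Q$, the set $Q\cap(2Q-w)$ is null, so $x=s(w)$ satisfies
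\begin{equation}\label{foreign}
\alpha_Q(y)+\alpha_Q(2y-x)\le1\quad\text{for a.e. }y\in\R.
\end{equation}
The set of $x$ satisfying \eqref{foreign} is closed. By the maximality of $J$, it has positive measure in every neighborhood of a positive finite endpoint of $J$. Together with \eqref{origin}, this shows that if $x=0$ or $x$ is a finite endpoint of $J$, then
\begin{equation}\label{end}
\alpha_i(y)+\alpha_i(2y-x)\le1\quad\text{for a.e. $y$ with }y,2y-x\in J.
\end{equation}
We now distinguish three cases.

\medskip
\noindent\textbf{Case I. There is a heavy interval.}

Suppose that (I) fails for some $C\ge2$, and put $L=2C$. By \eqref{end} with $x=0$, every heavy interval $P=(u,v)$ satisfies $v\le2u$. A \textbf{frame} for an $i$-heavy interval $P=(u,v)$ is an interval $J=(x_-,x_+)\supset P$ such that $x_-\ge v/L$ and \eqref{end} holds at each finite endpoint of $J$.

Every heavy $P$ has a frame. Let $J_0\supset P$ be the maximal $i$-simple interval. If $\inf J_0\ge v/L$, take $J=J_0$. Otherwise $P/2\subset J_0$, so $P/2$ is $i'$-heavy by \eqref{end}. Let $J_1\supset P/2$ be the maximal $i'$-simple interval. The interval $(v/L,v/2)$ is not simple for both colors, so $\inf J_1>v/L$. Take $J=J_0\cap2J_1$. For $y\in J$ we have $y/2\in J_0\cap J_1$, and hence $\alpha_i(y)\le1-\alpha_i(y/2)=\alpha_{i'}(y/2)$. So $J$ inherits \eqref{end} at each endpoint, from $J_0$ or from $J_1$.

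Let $J$ be a frame for the color $i$, and let $x$ be a finite endpoint of $J$. Then \eqref{end} gives
\begin{equation}\label{swap}
E\subset J\text{ is $i$-heavy}\ \Longrightarrow\ \tfrac12(E+x)\text{ and }(2E-x)\cap J\text{ are $i'$-heavy or empty}.
\end{equation}
Let $c(P)$ denote the midpoint of $P$, and let $\mu\in(0,2/3]$ be the supremum of $|P|/c(P)$ over all heavy intervals. A heavy interval is \textbf{$\eta$-extremal} if $|P|>(1-\eta)\mu\,c(P)$.

\begin{cl}\label{cl1}
Let $P=(u,v)$ be $i$-heavy and $\eta$-extremal, where $\eta<1/(2L)$, and let $(x_-,x_+)$ be a frame for $P$. Then the frame is bounded and its midpoint lies in $P$. The intervals
$$P^-=(x_-,2v-x_+),\qquad P^+=(2u-x_-,x_+)$$
are $i'$-heavy and $2L\eta$-extremal, and they lie to the left and to the right of $P$.
\end{cl}

To see this, write $c=c(P)$. If $2v-x_-\le x_+$, then $2P-x_-$ is heavy by \eqref{swap}. It has length $2|P|$ and midpoint at most $2c(1-1/(2L))$, which contradicts the definition of $\mu$. If $2u-x_+\ge x_-$, then $2P-x_+$ is heavy, with length $2|P|$ and midpoint less than $c$. This is impossible too. So $2u<x_-+x_+<2v$.

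By \eqref{swap}, $P^\pm$ are $i'$-heavy, and so they are disjoint from $P$. Their lengths add up to $2|P|$ and their midpoints add up to $2c$. Therefore the two non-negative numbers $\mu\,c(P^\pm)-|P^\pm|$ have sum less than $2\eta\mu c$. Since $c(P^\pm)>c/L$, the claim follows.

Take an $i$-heavy $\eta$-extremal $P$ with frame $J=(x_-,x_+)$, where $\eta$ is small in terms of $L$ and $\mu$. Let $J'=(x_-',x_+')$ be a frame for $P^+$. If $x_-'\le x_-$, then $J'$ is also a frame for $P^-$. Its midpoint would then lie in both $P^-$ and $P^+$. So $x_-'>x_-$.

Let $E=(P^+)^-$. This interval is $i$-heavy and $4L^2\eta$-extremal. It starts at $x_-'$ and lies to the left of $P^+$, so $E\subset J$. By \eqref{swap}, $E$ is disjoint from $2E-x_-$, and so $x_-'-x_-\ge|E|$.

Now we compose two maps which exchange the colors. By \eqref{swap} for $J'$, the interval $E'=\frac12(P^++x_-')$ is $i$-heavy, and it lies in $J$. We have $2E'-x_+=(x_-'-|P^+|,x_-')$. So by \eqref{swap} for $J$, the interval
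$$(x_-'-\ell,\,x_-'),\qquad\ell=\min\{|P^+|,|E|\},$$
is $i'$-heavy. Its midpoint is at most $c(E)-\ell$. Hence $\ell\le\mu(c(E)-\ell)$, that is, $\ell\le\mu\,c(E)/(1+\mu)$. But $c(P^+)>c(E)$, so $\ell\ge(1-4L^2\eta)\mu\,c(E)$. For small $\eta$ this is a contradiction. Thus (I) holds.

\medskip
\noindent\textbf{Case II. There is no heavy interval, and $\alpha_1$ is not a.e. equal to $1/2$.}

For some $i$, the set $\{\alpha_i>1/2\}$ has positive measure. By Lemma \ref{L-line}(1), it contains a positive measure set $H$ on which $r_i$ is constant. By \eqref{absorb}, a density point of $H$ lies in a maximal $i$-simple interval $J$.

Suppose that $J$ has a positive finite endpoint. Choose a positive measure set $H'\subset H$ close to the density point. Choose a positive measure set $Y$ of points satisfying \eqref{foreign}, close to the endpoint. We can do this so that $H'$ and $\frac12(H'+Y)$ lie in $J$. Then $\alpha_i(\frac12(z+x))<1/2$ for a.e. $(z,x)\in H'\times Y$. Steinhaus's theorem gives an $i'$-heavy interval, contrary to assumption.

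So $(0,\infty)$ is $i$-simple. By \eqref{end} with $x=0$, the set $\{\alpha_{i'}>1/2\}$ also has positive measure. The same argument shows that $(0,\infty)$ is $i'$-simple, and (I) holds.

\medskip
\noindent\textbf{Case III. $\alpha_1=\alpha_2=1/2$ a.e.}

If $|H_i|>0$, let $H$ be an atom of $r_i$. By \eqref{absorb}, $(0,\infty)\setminus N_H\subset H$. As in Lemma \ref{L-line}(3), this forces $H=(0,\infty)$. So either (I) holds, or $H_i$ is null for some $i$. Assume the latter.

For a.e. $s$, Lemma \ref{L-half} describes the slice $S(s)=\{\kappa:(s,\kappa)\in S_i\}$ by data $p_s,\theta_s,\phi_s$. The slice has measure $1/2$, so $f_i=1$ on it. We work in a typical plane $(s,t)\mapsto(s,\kappa+\gamma(t))$, and we call the intervals forming $S_i$ at level $s$ the \textbf{blocks}. Say that $s$ and $s'$ are \textbf{linked} if $\theta_s=\theta_{s'}$ and, for some $t$, translation by $\gamma(t)$ maps $S(s)$ onto $S(s')$ and preserves $\rho_i$ on more than half of $S(s)$.

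\begin{cl}\label{cl2}
For a.e. linked pair $(s,s')$ with $s''=2s-s'>0$, we have $\theta_{s''}=\theta_s$ and $\phi_{s''}=2\phi_s-\phi_{s'}$.
\end{cl}

Let $\ell$ and $\ell''$ be the lengths of the blocks at levels $s$ and $s''$. By the ergodic theorem, more than half of the blocks $I$ at level $s$ carry the same value as the block $I'=I+t$ at level $s'$. The intervals $2I-I'$ have length $3\ell$, and those arising from such blocks cover a set of density greater than $1/2$. So one of them meets a block $I''$ at level $s''$.

Since $\rho_i$ is a.e. chaotic on the plane, all blocks at level $s''$ which meet $2I-I'$ carry the value of $I$. So do all blocks at level $s'$ which meet $2I-I''$. Consecutive blocks carry different values, so each of these two intervals meets only one block. Hence $3\ell\le3\ell''$ and $2\ell+\ell''\le3\ell$. Thus $\ell''=\ell$, and $I''$ is the middle third of $2I-I'$. This proves the claim.

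We also need the following remark. Suppose that on an interval of levels, $\theta_s$ is constant and $\phi_s$ has a real lift within $0.03$ of an affine function. The lift numbers the blocks consistently, so they form strips. The $j$-th blocks at three levels in progression contain a positive measure set of progressions. So the value on the $j$-th block is an a.e. chaotic function of $s$, and it is constant by Lemma \ref{L-line}(3). In particular, a.e. two levels in the interval are linked.

By Lemma \ref{L-line}(1), a.e. point $(s_0,\kappa)\in S_i$ is such that $s_0$ is a density point of $\{s:\rho_i(s,\kappa)=\rho_i(s_0,\kappa)\}$. There are only countably many characters, and $\phi_s$ is measurable. So for a typical $s_0$ there is a positive measure set of $s$ such that $\theta_s=\theta_{s_0}$, the phase $\phi_s$ is within $0.01$ of $\phi_{s_0}$, and $\rho_i(s,\cdot)=\rho_i(s_0,\cdot)$ on $90$ percent of $S(s_0)$. Any two such levels are linked.

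By Claim \ref{cl2} and Steinhaus's theorem, there is an interval on which $\theta_s=\theta_{s_0}$ and $\phi_s$ is within $0.03$ of $\phi_{s_0}$. By the remark and Claim \ref{cl2}, the lift of $\phi_s$ satisfies $\phi_{2s-s'}=2\phi_s-\phi_{s'}$ a.e. on this interval. A bounded measurable solution of this equation is affine, as one sees by smoothing it.

If $\theta_s$ is constant and $\phi_s$ is affine on $(u,v)$, then the remark and Claim \ref{cl2} extend the same formulas to $(2u-v,2v-u)\cap(0,\infty)$. So they hold on $(0,\infty)$. Since $V$ is divisible, we can write $\theta_s(\kappa)+\phi_s=4\Psi(s,\kappa)$ with $\Psi$ as in (II). Then $B_j$ consists of the strips whose index is $j$ modulo $4$.

In a typical plane, the values on the strips form a non-constant chaotic function on $\Z$. Apply Lemma \ref{L-parity} to this function and to its restrictions to the two parity classes. By ergodicity, the outcome is the same in a.e. plane, and a.e. plane sees the full distribution of $\rho_i$ on each $B_j$. After adding $1/4$ to $\Psi$ if necessary, we obtain (II).
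\end{proof}

\subsection{The first alternative}
Here we carry out the color-exchange argument described in the introduction. For $\sigma>0$, write $I_k=(2^{-k}\sigma,2^k\sigma)$. We begin with the step which turns two exchanges into a period.

\begin{lemma}\label{L-period}
Let $g$ be a measurable real function on $G_0$ or on $\Omega$, and let $k\ge8$. Suppose that $g(2y)=-g(y)$ for a.e. $y$ with $s(y)\in I_k$. In the case of $\Omega$, suppose also that $g(y+1)=g(y)$ a.e. on $I_{k+1}$. Let $0<s(x)<2^{k-4}\sigma$. Suppose that $g(y)+g(2y-x)$ is a.e. non-positive, or a.e. non-negative, on the set where $s(y),s(2y-x)\in I_k$. Then $g(z+x)=g(z)$ for a.e. $z$ with $s(z)\in I_{k-2}$.
\end{lemma}
\begin{proof}
Assume that the sum is non-positive. In $\Omega$, we may round when dividing by $2$. Taking $y=(z+x)/2$ gives $g(z)\le g(z+x)$ for $s(z)\in I_{k-1}$. Hence, for $s(z)\in I_{k-2}$,
$$g(z)\le g(z+x)\le g(z+2x)=-g(z/2+x)\le-g(z/2)=g(z).\qedhere$$
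\end{proof}

\begin{prop}\label{P1}
The set of generic $\xi$ satisfying \textup{(I)} is null.
\end{prop}
\begin{proof}
Suppose not. Then for some rational $\sigma$, the set $X$ of generic $\xi$ for which $I_{40}$ is simple for both colors has positive measure.

\medskip
\noindent\textbf{Step I. For $\xi\in X$, each color $i$ and each $w\in I_{20}\times K$, a positive measure set of $y$ satisfies $y,2y-w\in S_i\cap(I_{40}\times K)$.}

Integrate \eqref{origin} over $K$ and add the results for the two colors. Both sides of the sum equal $2$, so equality holds in \eqref{origin}. Put $g=f_1-f_2$, and move the origin of $G_0$ to $o_i$. Then $g(2y)=-g(y)$ for a.e. $y$ with $s(y)\in I_{39}$.

If the assertion fails at $w$, then $f_i(y)+f_i(2y-w)\le1$ in the relevant range. By Lemma \ref{L-period}, $g$ agrees over $I_{37}$ with a function $\tilde g$ on the compact connected group $G_0/\Z w$. We have $\tilde g(2y)=-\tilde g(y)$ on a fundamental domain, hence a.e. So the Fourier coefficients of $\tilde g$ at $\chi$ and at $2\chi$ are opposite. Non-trivial characters have infinite order, so $\tilde g=0$. Then $f_i=1/2$ over $I_{37}$, and the assertion holds after all.

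In particular, both colors have positive measure over $I_{40}$. Let $\tau_i(\xi)>0$ be the value of $\rho_i$ there. The function $\tau_i$ has no atoms on $X$, because $\rho_i$ has none on $G$.

\medskip
\noindent\textbf{Step II. For $\xi\in X$ and $\ep>0$, there is a class $\Lambda\ni\xi$ such that $|\varrho(x)-\tau_i(\xi)|<\ep$ for a.e. $x\in A_i\cap\Lambda$ with $s(x)\in I_{19}$.}

Otherwise, compactness gives a limit $(w,\xi,r)$ of $1_{S_i}$-admissible pairs with $s(w)\in I_{20}$ and $r\ne\tau_i(\xi)$. Lemma \ref{L-fiber}(b) then contradicts Step I.

\medskip
Let $X'$ be the set of $\xi\in X$ which are not exceptional in Lemma \ref{L-four}(2) for any set $\{\zeta\in X\cap\Lambda:\tau_i(\zeta)\in I\}$, where $\Lambda$ is a class and $I$ is a rational interval. Then $X\setminus X'$ is null. Every class which meets $X'$ meets it in positive measure.

\medskip
\noindent\textbf{Step III. Points with the wrong rank.}

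Let $\xi\in X'$, let $\Lambda^*\ni\xi$ be a class, and let $\ep>0$. We show that every sufficiently small class $\Lambda\ni\xi$ has the following property.
\begin{itemize}
\item[$(*)$] For \emph{every} $x\in A_i\cap\Lambda$ with $|\varrho(x)-\tau_i(\xi)|\ge\ep$, there is a class $Y\subset\Lambda^*$ such that $y$ and $2y-x$ are not both in $A_i$, for a.e. $y\in Y$ with $s(y),s(2y-x)\in I_{19}$.
\end{itemize}
Choose $\zeta\in X\cap\Lambda^*$ such that $\zeta'=2\zeta-\xi\in X$ and $\tau_i(\xi)-\ep<\tau_i(\zeta)<\tau_i(\zeta')$. By Step II, there are classes $Y\ni\zeta$ and $Y'\ni\zeta'$ such that
$$\tau_i(\xi)-\ep<\varrho(y)<\varrho(y')$$
for all $y\in A_i\cap Y$ and $y'\in A_i\cap Y'$ over $I_{19}$ outside a null set. Shrink $Y$ and $\Lambda$ so that $Y\subset\Lambda^*$ and $2y-x\in Y'$ whenever $y\in Y$ and $x\in\Lambda$. This proves $(*)$ when $\varrho(x)\le\tau_i(\xi)-\ep$. The other case is symmetric.

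\medskip
\noindent\textbf{Step IV. A translation made of color exchanges.}

Let $\Lambda^*$ be a class which meets $X'$. Choose $\xi_1,\xi_2,\xi_3\in X'\cap\Lambda^*$ on which both $\tau_1$ and $\tau_2$ are injective. Choose $\ep>0$ smaller than every $\tau_i(\xi_k)$, and smaller than half of every difference $|\tau_i(\xi_k)-\tau_i(\xi_l)|$ with $k\ne l$. Choose $q$ so that the classes $\Lambda_k=\xi_k+q\hZ$ are disjoint, lie in $\Lambda^*$, and satisfy Steps II and III for both colors.

A point $x\in A_i\cap\Lambda_k$ is \textbf{misplaced} if $|\varrho(x)-\tau_i(\xi_k)|\ge\ep$. Standard points are misplaced. The misplaced points over $I_{19}$ form a null set.

Suppose that $\tau_i(\xi_k)<\tau_i(\xi_l)$. By \eqref{both}, there are infinitely many standard $a\in A_i$ with $a\equiv2\xi_k-\xi_l\pmod{32q}$. If $y\in\Lambda_k$ and $z=2y-a\in\Lambda_l$ both lie in $A_i$, then one of them is misplaced. Otherwise we would have $\varrho(a)<\varrho(y)<\varrho(z)$. We call $y\mapsto2y-a$ an \textbf{$i$-move} from $k$ to $l$, and we call its inverse an $i$-move from $l$ to $k$. An $i$-move sends a point of $A_i$ to a point of $A_{i'}$, unless one of the two points is misplaced.

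If $\tau_1$ and $\tau_2$ order some pair $\xi_k,\xi_l$ in the same way, take a $1$-move from $k$ to $l$, followed by a $2$-move from $l$ to $k$. Otherwise, relabel so that $\tau_1$ increases and $\tau_2$ decreases along $\xi_1,\xi_2,\xi_3$. Put $k=1$, and take moves along
$$1\to2\to3\to2\to1$$
with colors $1,2,1,2$. These moves have slopes $2,\frac12,\frac12,2$.

In both cases the composition is a translation by a standard number $D$. By varying the last $a$, we may assume that $D\ne0$. Let $\Lambda=\xi_k+8q\hZ$. There are at most two halvings. So for $y\in\Lambda$, all the points visited are integers and lie in the intended classes. Starting from $y\equiv\xi_k\pmod{32q}$ shows that $8q$ divides $D$. We have proved the following.
\begin{itemize}
\item[$(**)$] There are finitely many maps $y\mapsto\lambda y+c$, with $\lambda\in\{\frac12,1,2\}$ and $c$ standard, such that whenever $y\in\Lambda\cap A_1$, $s(y)>0$ and $y+D\in A_2$, one of these maps sends $y$ to a misplaced point.
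\end{itemize}

\medskip
\noindent\textbf{Step V. Every change of color is a period.}

Now put $g=1_{A_1}-1_{A_2}$ on $\Omega$. Apply Step IV with $\Lambda^*=\hZ$. By $(**)$, we have $g(y+D)\ge g(y)$ for a.e. $y\in\Lambda$ with $s(y)\in I_{18}$. This region is invariant under translation by $D$, so equality holds a.e.

Apply Step IV again, this time with $\Lambda^*=\xi_k+D\hZ$. Write this class as $b+d\hZ$, and identify it with the integers through $n\mapsto b+dn$, replacing $\sigma$ by $\sigma/d$. This change of coordinates preserves progressions, classes, null sets and the form of the maps in $(**)$. From now on we use the new coordinate. The symbols $\Lambda$ and $D$, and the word misplaced, refer to the second application. We have
\begin{equation}\label{flat}
g(y+1)=g(y)\quad\text{for a.e. $y$ with }s(y)\in I_{18}.
\end{equation}

By \eqref{flat}, the conclusion of $(*)$ spreads from the class $Y$ to all classes. So if $x$ is misplaced, then $g(y)+g(2y-x)$ is a.e. non-positive when $x\in A_1$, and a.e. non-negative when $x\in A_2$, in the range $s(y),s(2y-x)\in I_{18}$. By \eqref{both}, there are standard misplaced points of both colors. Using \eqref{flat} again, we get
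\begin{equation}\label{anti}
g(2y)=-g(y)\quad\text{for a.e. $y$ with }s(y)\in I_{17}.
\end{equation}
By Lemma \ref{L-period}, every misplaced $x$ with $s(x)\in I_5$ satisfies $g(z+x)=g(z)$ a.e. over $I_{15}$.

A \textbf{switch} is a point $y\in\Lambda$ with $s(y)\in I_4$, $g(y)=1$ and $g(y+D)=-1$. We claim that every switch $y$ satisfies
\begin{equation}\label{switch}
g(z+y)=g(z)\quad\text{for a.e. $z$ with }s(z)\in I_{14}.
\end{equation}
By $(**)$, there is a misplaced point $x=\lambda y+c$. If $\lambda$ is $1$ or $\frac12$, then \eqref{switch} follows from \eqref{flat}. If $\lambda=2$, then \eqref{flat} and \eqref{anti} give $g(z+y)=-g(2z+x)=-g(2z)=g(z)$.

\medskip
\noindent\textbf{Step VI. The contradiction.}

For a typical $y$ with $s(y)\in(\sigma/4,\sigma/2)$, the values $g(y),g(2y),g(4y)$ alternate. By \eqref{flat}, we may move these three points by standard amounts into a single class modulo $D$ inside $\Lambda$, without changing their colors. So there is a switch $p$ with $s(p)\in I_2$.

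By \eqref{switch}, $g$ agrees a.e. over $I_{14}$ with an internal function $\tilde g:{}^*\Z/p\,{}^*\Z\to\{\pm1\}$. This function satisfies \eqref{flat} and \eqref{anti} outside an infinitesimal proportion of points. Let $c_k$ be the mean of $\tilde g(y)e(-ky/p)$.

Suppose that $c_k\not\approx0$. By \eqref{flat}, $e(k/p)\approx1$. So the mean of $\tilde g(y)e(-ky/p)$ over the even $y\in[1,2p]$ is also infinitely close to $c_k$. Now \eqref{anti} gives $c_{2k}\approx-c_k$. For $k=0$ this is absurd. For $k\ne0$, the frequencies $2^jk$ with $j\in\N$ are distinct, which contradicts Parseval's identity. Hence all $c_k$ are infinitesimal, and so is $\sum_k|c_k|^4$.

Let $\delta(h)$ be the proportion of $y$ with $\tilde g(y+h)\ne\tilde g(y)$. The mean of $(1-2\delta(h))^2$ equals $\sum_k|c_k|^4$. Therefore
\begin{equation}\label{half}
\delta(h)\approx1/2\quad\text{for a.e. }h.
\end{equation}
On the other hand, $\delta$ is even and subadditive, and $\delta(y)\approx0$ for every switch $y$ by \eqref{switch}.

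Let $j$ be the least positive element of ${}^*\N$ with $\delta(jD)\ge1/4$. By \eqref{half}, $j|D|\le p$. The proportion of $y$ with $\tilde g(y)=1$ and $\tilde g(y+jD)=-1$ is $\delta(jD)/2\ge1/8$. By \eqref{flat}, a positive measure set of $y\in\Lambda\cap[2p,3p]$ satisfies $g(y)=1$ and $g(y+jD)=-1$. For each such $y$, there is a switch $y+j'D$ with $0\le j'<j$. Hence
$$\st\delta(y)\le\st\delta(y+j'D)+\st\delta(j'D)\le1/4.$$
This contradicts \eqref{half}.
\end{proof}

\subsection{The second alternative}
In this case $f_i=1$ on the sets $B_j$. So Lemma \ref{L-fiber} restricts the color of individual numbers much smaller than $N$.

\begin{prop}\label{P2}
If the coloring is equidistributed, then no generic $\xi$ satisfies \textup{(II)}.
\end{prop}
\begin{proof}
Suppose that $\xi$ satisfies (II), and let $U_j=(j/4-1/8,\,j/4+1/4)\subset\T$. Note that $\Psi(2y-w)=2\Psi(y)-\Psi(w)$. So if $s(w)=0$ and $\Psi(w)\in U_j$, then
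\begin{equation}\label{arcs}
|\{y\in B_k:2y-w\in B_{2k-j}\}|>0\quad\text{for each }k.
\end{equation}
For $x\in\Omega$ with $s(x)=0$, we have $\Psi(0,\kappa(x))=\st(\beta x+\phi\bmod1)$.

Let $Z\subset\T$ be compact. Suppose that each class $\xi+n!\hZ$ contains a point $x_n\in A_i$ with $s(x_n)=0$ and $\Psi(0,\kappa(x_n))\in Z$. Then a subsequence of the pairs $(\pi x_n,\varrho(x_n))$ converges to some $(w,\xi,r)$ with $s(w)=0$ and $\Psi(w)\in Z$. Lemma \ref{L-fiber} applies to this limit, with $F=f_i$. We choose $Z$ according to $\beta_0=\st(\beta\bmod1)$.

\medskip
\noindent\textbf{Case I. $\beta_0$ is irrational.}

The set $U_1\cup U_3$ has measure $3/4$. Let $Z\subset U_1\cup U_3$ be a union of two closed arcs with $|Z|>1/2$. In every class, the standard $x$ with $\beta_0x+\phi\in Z$ have relative density greater than $1/2$. So one of them lies in $A_i$. Thus we may take all $x_n$ standard, and then $r=0$.

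By \eqref{arcs}, a positive measure set of $y\in B_0$ satisfies $2y-w\in B_1\cup B_3$. For almost all these $y$ we have $r<\rho_i(y)<\rho_i(2y-w)$ and $f_i(y)=f_i(2y-w)=1$. This contradicts Lemma \ref{L-fiber}(a).

\medskip
\noindent\textbf{Case II. $\beta_0$ is rational.}

Write $\beta\equiv\beta_0+\beta'\pmod1$ with $\beta'$ infinitesimal. Since $\beta\notin\mathcal W$, the number $M=1/|\beta'|$ is infinite and $M/N\approx0$.

Choose an even $j$ such that $B_j<B_{j+2}$ or $\rho_i$ is constant on $B_j\cup B_{j+2}$. Choose an odd $j'$ such that $B_{j'+2}<B_{j'}$ or $\rho_i$ is constant on $B_{j'}\cup B_{j'+2}$. Since $j'=j\pm1$ modulo $4$, there is a closed arc $Z\subset U_j\cap U_{j'}$ of positive length.

For large $n$, the term $\beta_0x$ is constant modulo $1$ on $\xi+n!\hZ$. So on this class, $\Psi(0,\kappa(x))\in Z$ throughout a subinterval of $[M,3M]$ whose length is comparable to $M$. By equidistribution, this subinterval contains a point $x_n\in A_i$ of the class. We obtain a limit $(w,\xi,r)$ with $\Psi(w)\in U_j\cap U_{j'}$.

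By \eqref{arcs}, a positive measure set of $y\in B_{j+2}$ satisfies $2y-w\in B_j$. By the choice of $j$ and Lemma \ref{L-fiber}(a) or (b), almost all of them satisfy $r\le\rho_i(y)$. In the same way, $r\ge\rho_i(y')$ on a positive measure set of $y'\in B_{j'+2}$. This contradicts $B_{j+2}<B_{j'+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{Send}
\begin{proof}[Proof of Theorem \ref{T1}]
If the coloring is equidistributed, take any infinite $N$. By Proposition \ref{P2} and Lemma \ref{L-class}, every generic $\xi$ satisfies (I). This contradicts Proposition \ref{P1}.

Otherwise, there are a class $\Lambda$ and integers $N_n\to\infty$ such that the relative density of $A_1$ in $\Lambda\cap[1,N_n]$ converges to a number other than $1/2$. Let $N$ be the element of ${}^*\N$ represented by $(N_n)$. Then
$$\int_\Lambda\int_0^1\big(\alpha_1(s,\xi)-\tfrac12\big)\,ds\,d\xi\ne0.$$
So (II) fails on a positive measure set of $\xi$. By Lemma \ref{L-class}, (I) holds on a positive measure set, and this again contradicts Proposition \ref{P1}.
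\end{proof}

\section{Proof of Corollary \ref{C1}}\label{SC}
\begin{proof}
Suppose that $\N$ is partitioned into at most two $3$-permutable sets. Interleaving their listings gives a permutation and a $2$-coloring which contradict Theorem \ref{T1}.

That three sets suffice is due to \cite{DEGS}; we recall an example. Give the integers in $J_k=[(3/2)^k,(3/2)^{k+1})$ the color $k\bmod3$. Let $x<y<z$ be a monochromatic progression with $y\in J_k$. Then $z<2y<(3/2)^{k+3}$, so $z\in J_k$. Next, $x=2y-z>\frac12(3/2)^k>(3/2)^{k-2}$, so $x\in J_k$. Thus every monochromatic progression lies in a single $J_k$.

A finite set of integers can be listed without monotone $3$-term progressions: list its even elements before its odd elements, and order each part recursively. Do this in each $J_k$, and list the intervals of each color in increasing order. This shows that all three color classes are $3$-permutable.
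\end{proof}

\end{document}
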